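\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bias}{Bias}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}

\title{Bias and covariance of the empirical mean in Riemannian and affine manifolds:
a short proof of the high concentration expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a curved space, the empirical mean of $n$ IID points does not behave exactly like an arithmetic average. Pennec \cite{pennec} computed its bias and its covariance for every $n$, up to terms of order five in the diameter $\eps$ of the support. The bias is governed by the covariant derivative of the curvature, and the correction to the covariance by the curvature itself. His proof starts from Gavrilov's series for the double exponential, inverts two series, and expands products of empirical moments.

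We give a short proof under the same hypotheses, in both Riemannian and affine manifolds. Integrating the geodesic equation in a normal chart shows that the empirical mean differs from the arithmetic average by three multilinear terms that vanish on the diagonal. The expectations of such terms follow the Gaussian pairing rule whatever the law of the data, and the two formulas result at once. A separate argument improves the remainder from $O(\eps^5)$ to $O(\eps^5/n)$.
\end{abstract}

\section{Introduction and overview of the results}

The central limit theorem of Bhattacharya and Patrangenaru \cite{bp} describes the empirical Fr\'echet mean of a large sample. Pennec's theorem \cite[Theorem 7]{pennec} covers the complementary regime, where the sample size is arbitrary and the distribution is concentrated. It also applies to exponential barycenters of an affine connection.

The result was announced in \cite{workshop}. According to \cite{pennec}, it was first obtained from Brewin's computer algebra expansions \cite{brewin}, and the third order expansion of the mean goes back to Darling \cite{darling}. The proof given in \cite{pennec} takes as its input Gavrilov's fourth order expansion of the double exponential \cite{gavrilov1,gavrilov2}. It inverts this series to expand a parallel transported logarithm, solves the barycentric equation order by order, and then takes the expectation of double and triple products of empirical moments. We know of no other proof. The one below needs neither Gavrilov's formula, nor parallel transport, nor a computation of third and fourth moments.

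\paragraph{Assumptions and objectives}
Let $\mu$ be a probability distribution with mean $\bar x$, whose support has diameter less than $\eps$ and satisfies one of the two usual concentration conditions recalled in Section \ref{sec:means}. Let $\bar x_n$ be the mean of an IID $n$-sample. We write $X$ and $Y$ for the logarithms at $\bar x$ of two independent points of law $\mu$, and we set
\[
\MM_2=\E[X\otimes X],\qquad \lambda_n=\frac1n\Big(1-\frac1n\Big).
\]
With the curvature $R$ and its covariant derivative taken at $\bar x$, Pennec's formulas for the first two moments of $\log_{\bar x}(\bar x_n)$ read
\begin{align*}
\Bias(\bar x_n)&=\frac{\lambda_n}{6}\,\E\big[(\nabla_XR)(X,Y)Y\big]+O(\eps^5),\\
\Cov(\bar x_n)&=\frac1n\MM_2+\frac{\lambda_n}{3}\,\E\big[X\otimes R(X,Y)Y+R(X,Y)Y\otimes X\big]+O(\eps^5).
\end{align*}
Appendix \ref{app} translates them into his notation.

\paragraph{Taylor expansion in a normal chart}
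In the normal chart at $\bar x$, a geodesic of size $\eps$ stays within $O(\eps^3)$ of its chord. Evaluating the geodesic equation on the chord thus gives the logarithm, and then the empirical mean, up to $O(\eps^5)$ in a single step (Section \ref{sec:taylor}). Comparing a geodesic with its chord is a standard device; see for instance \cite[Section 4.1]{hayashi}. Kr\"omer and M\"uller \cite[Section 2.3]{km} use the geodesic equation in a normal chart to place the center of mass within $O(\eps^3)$ of the arithmetic average. Our Section \ref{sec:taylor} carries their argument two orders further.

\paragraph{Moments of the empirical mean}
We express the expansion in terms of the arithmetic average and of the residuals, which are uncorrelated. Each correction term vanishes when all its arguments are equal. This makes the pairing rule of Isserlis \cite{isserlis} for Gaussian vectors exact for these terms, and a single pairing survives in each formula (Section \ref{sec:moments}). The proof of Pennec's theorem ends there. Section \ref{sec:uniform} adds the sharper remainder.

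\section{Means and curvature in Riemannian and affine manifolds}
\label{sec:means}

\subsection{Concentration conditions}

Let $\M$ be a manifold with a smooth torsion-free connection. An exponential barycenter of a probability measure $\nu$ is a point $z$ such that $\int\log_z(x)\,\nu(dx)=0$ \cite{emery}. As in \cite{pennec}, the mean is defined by one of two classical uniqueness results.
\begin{itemize}
\item \emph{Karcher and Kendall (KKC) conditions} \cite{karcher,kendall}. The manifold is Riemannian and complete, with its Levi-Civita connection. The support of $\nu$ lies in a closed geodesic ball whose radius $r$ is less than half the injectivity radius at its center, and on which the sectional curvature is at most $\kappa<(\pi/2r)^2$. Then $\nu$ has a unique exponential barycenter in the ball, and it minimizes the variance $\int\dist(\cdot,x)^2\,\nu(dx)$ there.
\item \emph{Arnaudon and Li (ALC) conditions} \cite{arnaudon}. Any two points of $\M$ are joined by a unique geodesic, which depends smoothly on them, and $\nu$ has compact support. Moreover, some smooth function $\rho$, convex along the geodesics of $\M\times\M$, satisfies $c_1\dist^p\le\rho\le c_2\dist^p$ for an auxiliary Riemannian distance, an integer $p\ge2$ and positive constants $c_1,c_2$. Then $\nu$ has a unique exponential barycenter.
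\end{itemize}
Both conditions constrain only the support. They therefore pass from $\mu$ to the empirical measure of a sample, and $\bar x_n$ exists and is unique.

If the support of $\nu$ has diameter less than $\eps$, its mean $z$ is within $O(\eps)$ of every point $y$ of the support. Under KKC, the variance at $z$ is at most the variance at $y$, hence at most $\eps^2$, and so $\dist(z,y)\le2\eps$. Under ALC, the convex function $f=\rho(\cdot,y)$ satisfies $f(x)\ge f(z)+df_z(\log_zx)$, and integration gives $c_1\dist(z,y)^p\le f(z)\le c_2\eps^p$. Applying this to $\mu$ and to the empirical measure shows that the sample and $\bar x_n$ lie within $O(\eps)$ of $\bar x$.

All estimates below are for $\eps$ small. Their constants depend only on the geometry near $\bar x$ and on $c_1,c_2,p$. They do not depend on $n$, on the sample, or otherwise on $\mu$.

\subsection{Curvature in a normal chart}

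We use $\log_{\bar x}$ to identify a neighborhood of $\bar x$ with a neighborhood of $0$ in $V=T_{\bar x}\M$. The Christoffel symbols at a point $z$ form a symmetric bilinear map $\Gamma_z:V\times V\to V$, and geodesics solve $\gamma''=-\Gamma_\gamma(\gamma',\gamma')$. The rays $t\mapsto tz$ are geodesics, so $\Gamma_{tz}(z,z)=0$. In particular $\Gamma_0=0$, and Taylor's formula reads
\begin{equation}\label{eq:gamma}
\Gamma_z(u,w)=A(z;u,w)+B(z,z;u,w)+O(|z|^3|u||w|).
\end{equation}
Here $A$ and $B$ are multilinear and symmetric on each side of the semicolon. The coefficients of $t$ and $t^2$ in $\Gamma_{tz}(z,z)=0$ give the classical identities \cite{eisenhart}
\begin{equation}\label{eq:diag}
A(z;z,z)=0,\qquad B(z,z;z,z)=0.
\end{equation}

Our convention is $R(u,v)=\nabla_u\nabla_v-\nabla_v\nabla_u-\nabla_{[u,v]}$. In the chart, $R(u,v)w$ at $z$ equals $\partial_u\Gamma_z(v,w)-\partial_v\Gamma_z(u,w)$ plus products of two $\Gamma$'s, which are $O(|z|^2)$. At the origin, covariant derivatives are ordinary derivatives. Hence, at $\bar x$,
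\[
R(u,w)w=A(u;w,w)-A(w;u,w),\qquad
(\nabla_uR)(u,w)w=2B(u,u;w,w)-2B(u,w;u,w).
\]
Put $z=w+su$ in \eqref{eq:diag}, and take the coefficient of $s$ in the first identity and of $s^2$ in the second:
\[
A(u;w,w)+2A(w;u,w)=0,\qquad B(u,u;w,w)+B(w,w;u,u)+4B(u,w;u,w)=0.
\]
Eliminating $A(w;u,w)$ and $B(u,w;u,w)$ leaves
\begin{equation}\label{eq:curv}
R(u,w)w=\tfrac32A(u;w,w),\qquad
(\nabla_uR)(u,w)w=\tfrac52B(u,u;w,w)+\tfrac12B(w,w;u,u).
\end{equation}

\section{Taylor expansion of the empirical mean}
\label{sec:taylor}

\subsection{The logarithm between two points of the chart}

Let $v$ and $w$ be points of the chart of size $O(\eps)$, and put $D=w-v$. Near $\bar x$ the logarithm is the smooth local inverse of the exponential. The geodesic $\gamma(t)=\exp_v(t\log_vw)$, $0\le t\le1$, is thus a smooth function of $(t,v,w)$ that vanishes for $v=w=0$, so $\gamma$ and $\gamma'$ are $O(\eps)$. Since $\Gamma_0=0$, the geodesic equation gives $\gamma''=O(\eps^3)$, whence
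\[
\gamma(t)=v+tD+O(\eps^3),\qquad \gamma'(t)=D+O(\eps^3).
\]
Substituting this back in the geodesic equation, and using \eqref{eq:gamma} and \eqref{eq:diag}, we get
\[
-\gamma''(t)=\Gamma_{v+tD}(D,D)+O(\eps^5)=A(v;D,D)+B(v,v;D,D)+2t\,B(v,D;D,D)+O(\eps^5).
\]
Now $\log_vw=\gamma'(0)=D-\int_0^1(1-t)\gamma''(t)\,dt$. With the first identity of \eqref{eq:curv}, this yields
\begin{equation}\label{eq:log}
\log_v w=w-v+P(v,w-v)+O(\eps^5),
\end{equation}
where
\begin{equation}\label{eq:P}
P(v,D)=\tfrac13R(v,D)D+\tfrac12B(v,v;D,D)+\tfrac13B(v,D;D,D).
\end{equation}

\subsection{The barycentric equation}

Let $x_1,\dots,x_n$ be the sample, and write
\[
X_i=\log_{\bar x}(x_i),\qquad m=\frac1n\sum_iX_i,\qquad D_i=X_i-m,\qquad v_n=\log_{\bar x}(\bar x_n).
\]
All these vectors are $O(\eps)$. By \eqref{eq:log}, the equation $\sum_i\log_{v_n}X_i=0$ gives
\[
v_n=m+\frac1n\sum_iP(v_n,X_i-v_n)+O(\eps^5).
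\]
The polynomial $P$ has no term of degree less than three. Therefore $v_n=m+O(\eps^3)$, and replacing $v_n$ by $m$ inside $P$ costs only $O(\eps^5)$. We have proved the following.

\begin{theorem}[The empirical mean in a normal chart]\label{thm:mean}
Under the KKC or ALC conditions, every sample from the support of $\mu$ satisfies
\begin{equation}\label{eq:mean}
\log_{\bar x}(\bar x_n)=m+\frac1n\sum_{i=1}^nP(m,D_i)+O(\eps^5).
\end{equation}
\end{theorem}

\section{Non-asymptotic expansion of the moments of the empirical mean}
\label{sec:moments}

\subsection{Expectation of multilinear maps that vanish on the diagonal}

The vectors $X_i$ are IID, and they are centered because $\bar x$ is the mean of $\mu$. Let $T$ be a vector-valued trilinear or quadrilinear map on $V$ with $T(z,\dots,z)=0$ for all $z$. We evaluate it on linear combinations $U_a=\sum_ja_jX_j$, with $a\in\R^n$, and expand. A term in which some index occurs exactly once has expectation zero, and a term in which all the indices agree is zero. If $T$ is trilinear, no other term exists, so $\E\,T(U_a,U_b,U_c)=0$.

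If $T$ is quadrilinear, the remaining terms have two distinct indices, each occurring twice. Their expectations are
\[
T_1=\E\,T(X,X,Y,Y),\qquad T_2=\E\,T(X,Y,X,Y),\qquad T_3=\E\,T(X,Y,Y,X).
\]
In $\E\,T(U_a,U_b,U_c,U_d)$, the coefficient of $T_1$ is $\sum_{i\ne j}a_ib_ic_jd_j=(a\cdot b)(c\cdot d)-\sum_ia_ib_ic_id_i$. The same sum is subtracted in the coefficients of $T_2$ and $T_3$. It drops out, because
\[
2(T_1+T_2+T_3)=\E\,T(X+Y,X+Y,X+Y,X+Y)=0.
\]
What is left is the Gaussian pairing rule
\[
\E\,T(U_a,U_b,U_c,U_d)=(a\cdot b)(c\cdot d)\,T_1+(a\cdot c)(b\cdot d)\,T_2+(a\cdot d)(b\cdot c)\,T_3 .
\]
We have $m=U_a$ and $D_i=U_b$, where $a=(\frac1n,\dots,\frac1n)$ and $b=e_i-a$. Since $a\cdot a=\frac1n$, $a\cdot b=0$ and $b\cdot b=1-\frac1n$, we obtain
\begin{equation}\label{eq:pair}
\begin{gathered}
\E\,T(m,D_i,D_i)=0,\qquad \E\,T(m,D_i,D_i,D_i)=0,\\
\E\,T(m,m,D_i,D_i)=\lambda_n\,\E\,T(X,X,Y,Y).
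\end{gathered}
\end{equation}

\subsection{First moment of the empirical mean}

The maps $R$ and $B$ vanish on the diagonal, by skew-symmetry and by \eqref{eq:diag} respectively. By \eqref{eq:pair}, only the middle term of \eqref{eq:P} contributes to the expectation of \eqref{eq:mean}:
\[
\E\,v_n=\frac{\lambda_n}{2}\,\E\,B(X,X;Y,Y)+O(\eps^5).
\]
As $X$ and $Y$ are exchangeable, \eqref{eq:curv} gives $\E[(\nabla_XR)(X,Y)Y]=3\,\E\,B(X,X;Y,Y)$. This proves formula \eqref{eq:bias} below.

\subsection{Second moment of the empirical mean}

By \eqref{eq:mean}, we have $v_n=m+q+O(\eps^4)$ with $q=\frac1{3n}\sum_iR(m,D_i)D_i=O(\eps^3)$. Hence
\begin{equation}\label{eq:square}
v_n\otimes v_n=m\otimes m+m\otimes q+q\otimes m+O(\eps^5).
\end{equation}
The first term has expectation $\MM_2/n$. The map $(z,u,v,w)\mapsto z\otimes R(u,v)w$ vanishes on the diagonal, so \eqref{eq:pair} gives $\E[m\otimes q]=\frac{\lambda_n}{3}\E[X\otimes R(X,Y)Y]$. The term $q\otimes m$ is its transpose. This proves \eqref{eq:cov}, and completes the proof of Pennec's theorem.

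\begin{theorem}[First moments of the empirical mean {\cite[Theorem 7]{pennec}}]\label{thm:main}
Let $\mu$ satisfy the KKC or ALC conditions, with mean $\bar x$ and a support of diameter less than $\eps$. For every $n\ge1$, the mean $\bar x_n$ of an IID $n$-sample is unique. Its moments $\Bias(\bar x_n)=\E[\log_{\bar x}(\bar x_n)]$ and $\Cov(\bar x_n)=\E[\log_{\bar x}(\bar x_n)\otimes\log_{\bar x}(\bar x_n)]$ satisfy
\begin{align}
\Bias(\bar x_n)&=\frac1{6n}\Big(1-\frac1n\Big)\E\big[(\nabla_XR)(X,Y)Y\big]+O(\eps^5),\label{eq:bias}\\
\Cov(\bar x_n)&=\frac1n\MM_2+\frac1{3n}\Big(1-\frac1n\Big)\E\big[X\otimes R(X,Y)Y+R(X,Y)Y\otimes X\big]+O(\eps^5),\label{eq:cov}
\end{align}
where $X$ and $Y$ are independent copies of $\log_{\bar x}(x_1)$ and $\MM_2=\E[X\otimes X]$.
\end{theorem}

\section{Size of the remainder for large samples}
\label{sec:uniform}

This section is not needed for Theorem \ref{thm:main}. For fixed $\eps$ and large $n$, a remainder $O(\eps^5)$ can exceed the explicit terms of \eqref{eq:bias} and \eqref{eq:cov}. We show that the true remainder decreases like $1/n$ as well.

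Consider the smooth functions $F(v,w)=\log_vw-(w-v)$ and $H(v,w)=F(v,w)-P(v,w-v)$. Both are zero when $v=0$. By \eqref{eq:log}, they vanish at $(0,0)$ to orders three and five respectively. For arguments of size $O(\eps)$, their averages $F_n(v)=\frac1n\sum_iF(v,X_i)$ and $H_n(v)=\frac1n\sum_iH(v,X_i)$ therefore satisfy
\[
F_n'=O(\eps^2),\qquad F_n''=O(\eps),\qquad H_n'=O(\eps^4),\qquad H_n''=O(\eps^3).
\]
The barycentric equation is exactly $v_n=m+F_n(v_n)$. Thus $v_n-m=O(\eps^2|v_n|)$, and for small $\eps$ this implies $v_n-m=O(\eps^2|m|)$. With $L=F_n'(0)$ and $K=H_n'(0)$, the remainder in \eqref{eq:mean} is
\begin{equation}\label{eq:rem}
r_n=F_n(v_n)-F_n(m)+H_n(m)=L(v_n-m)+Km+O(\eps^3|m|^2).
\end{equation}

In particular $r_n=O(\eps^4|m|)$. By \eqref{eq:P}, it follows that $v_n=m+q+O(\eps^3|m|)$ with $q=O(\eps^2|m|)$. The error in \eqref{eq:square} is then $O(\eps^3|m|^2)$. Its expectation is $O(\eps^5/n)$, because $\E|m|^2=O(\eps^2/n)$. This settles the covariance.

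For the bias, $L$ and $K$ are averages of $n$ IID matrices, so their standard deviations are $O(\eps^2/\sqrt n)$ and $O(\eps^4/\sqrt n)$. We center them in \eqref{eq:rem}, and use $\E\,m=0$ and the Cauchy--Schwarz inequality:
\[
\E\,r_n=(\E L)(\E\,v_n)+O(\eps^5/n)=O(\eps^2|\E\,v_n|)+O(\eps^5/n).
\]
Now $\E\,v_n-\E\,r_n$ is the explicit term of \eqref{eq:bias}, which is $O(\eps^4/n)$. For small $\eps$ this forces $\E\,v_n=O(\eps^4/n)$, and then $\E\,r_n=O(\eps^5/n)$.

\begin{theorem}[Uniform remainder]\label{thm:uniform}
Under the hypotheses of Theorem \ref{thm:main}, the remainders in \eqref{eq:bias} and \eqref{eq:cov} are $O(\eps^5/n)$, with a constant independent of $n$.
\end{theorem}

\section{Discussion}

Every cancellation in the proof comes from one geometric fact: the rays of a normal chart are geodesics. It makes the correction terms vanish on the diagonal, which explains why the third and fourth moments of $\mu$ are absent from the result. The factor $\frac1n(1-\frac1n)$ shared by the two formulas is the product of the variance factors of the arithmetic average and of a residual. Finally, Theorem \ref{thm:uniform} allows both expansions to be multiplied by $n$ before $n$ tends to infinity, as a comparison with the central limit theorem of \cite{bp} requires.

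\appendix

\section{Equivalence of notations with Pennec's paper}
\label{app}

In \cite{pennec}, two copies of $\MM_2$ are contracted with the curvature along slots marked by filled and hollow bullets. Filling each pair of slots with one of the independent vectors $X,Y$ and taking the expectation performs the same contraction. With his index convention $[R(u,v)w]^a=R^a_{bcd}w^bu^cv^d$, and since $R(X,Y)Y=-R(Y,X)Y$, we have
\[
\E\big[(\nabla_XR)(X,Y)Y\big]^a=\nabla_bR^a_{cde}\MM_2^{ce}\MM_2^{bd},\qquad
\E\big[X\otimes R(X,Y)Y\big]^{ab}=-\MM_2^{cd}\MM_2^{ae}R^b_{cde}.
\]
Formulas \eqref{eq:bias} and \eqref{eq:cov} thus take the coordinate form of his Theorem 7:
\begin{align*}
\Bias(\bar x_n)^a&=\tfrac1{6n}\big(1-\tfrac1n\big)\nabla_bR^a_{cde}\MM_2^{ce}\MM_2^{bd}+O(\eps^5),\\
\Cov(\bar x_n)^{ab}&=\tfrac1n\Big(\MM_2^{ab}-\tfrac13\big(1-\tfrac1n\big)\MM_2^{cd}\big(\MM_2^{ae}R^b_{cde}+R^a_{cde}\MM_2^{be}\big)\Big)+O(\eps^5).
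\end{align*}

\end{document}
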